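\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}

\newenvironment{property}[2]
{\par\addvspace{\topsep}\noindent\textbf{(#1): #2}\par\nopagebreak\noindent\ignorespaces}
{\par\addvspace{\topsep}}
\newcommand{\propref}[1]{\textup{(\textbf{#1})}}

\begin{document}

\title{A counterexample to the freeness criterion for derived actions}
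\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Brochard, Iyengar and Khare that extends de Smit's freeness criterion to complexes with a derived action. The criterion holds along finite complete intersection homomorphisms, but it fails along homomorphisms between artinian complete intersection rings, in every prime characteristic and for complexes of every positive length.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

This paper is about the following question: when do the embedding dimensions of two rings force a module to be free? Let $f\colon A\to B$ be a local homomorphism of noetherian local rings and let
\[ F\colon\quad 0\to F_d\to\cdots\to F_0\to 0 \]
be a complex of finite free $A$-modules. A \emph{derived action} of $B$ on $F$ is a homomorphism of $A$-algebras $B\to\End_{\mathrm{D}(A)}(F)$. It makes the homology of $F$ a $B$-module. We will call $f$ a \emph{de Smit} homomorphism if, for every such $F$, the first two of the conditions below imply the third:
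\begin{enumerate}
\item[(a)] $F$ is equipped with a derived action of $B$.
\item[(b)] $d\le\edim A-\edim B$.
\item[(c)] $\HH_0(F)$ is a free $B$-module.
\end{enumerate}

The first case to be settled was $d=0$. De Smit conjectured that, along a flat local homomorphism of artinian rings of equal embedding dimension, a $B$-module that is flat over $A$ is flat over $B$. Brochard \cite{Brochard} proved a stronger statement, which gives (a)+(b) $\Rightarrow$ (c) for $d=0$. Its interest comes from number theory, where such freeness results are usually obtained by Taylor-Wiles patching \cite{Diamond}.

The second was the case in which $F$ is a resolution. Brochard, Iyengar and Khare \cite{BIKmodules} proved that (c) holds then too, and that $f$ must be a complete intersection homomorphism if $\HH_0(F)\ne0$. The complexes that occur in the patching method of Calegari and Geraghty \cite{CG} are not resolutions, however, and Hecke algebras act on them only in the derived category (see \cite{KT}). This led Brochard, Iyengar and Khare \cite{BIKcomplexes} to conjecture that (a)+(b) $\Rightarrow$ (c) holds in general; in our terms, that \emph{every local homomorphism is de Smit}. They verified it in several cases, and to our knowledge it has remained open.

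We show that the conjecture is false. Let $k$ be a field of characteristic $p>0$, let $n=2p-1$, and consider
\[ A=\frac{k[s_1,\dots,s_n,t_1,\dots,t_n,z]}{(s_i^2,\ t_i^2,\ z^p-\sum_i s_it_i)}\longrightarrow B=\frac{k[x_1,\dots,x_n,y_1,\dots,y_n]}{(x_i^{2p},\ y_i^{2p})}, \]
where $s_i\mapsto x_i^p$, $t_i\mapsto y_i^p$ and $z\mapsto\sum_i x_iy_i$. Here $\edim A-\edim B=1$. In Theorem \ref{main} we construct a complex $0\to F_1\to F_0\to 0$ with a derived action of $B$ and
\[ \HH_0(F)\cong B/\soc B. \]
Theorem \ref{alld} gives counterexamples for every $d\ge1$, so $d=0$ is the only length for which the conjecture holds. It also shows that asking $B$ to act faithfully does not repair it.

Our setting resembles one in the work of Alvite and Majadas \cite{AM}. They enlarge the class of complete intersection (\emph{ci}) homomorphisms by asking only that source and target both become \emph{ci} over a third ring $Q$. The smallest of their classes is that of \emph{reasonably complete intersection} (\emph{rci}) homomorphisms. We start from such a diagram $Q\to R\to P$, in which $R=Q/(q)$ and $R\to P$ is not \emph{ci}, and we resolve $P$ over $Q$. After reduction modulo $q$, the free $R$-summands of $P$ contribute a block with zero differential. On that block the homotopies that witness the action can be discarded, and this leaves room to change the differential.

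Section \S\ref{sectionCI} deals with \emph{ci} homomorphisms, \S\ref{sectionPert} with the change of differential, and \S\ref{sectionRCI} with the examples. For finite local homomorphisms, the outcome is the following diagram (Proposition \ref{summary}):
\[ \textit{rci}\ \Longleftarrow\ \textit{ci}\ \Longrightarrow\ \textit{de Smit},\qquad\qquad \textit{rci}\ \nRightarrow\ \textit{de Smit}. \]

\section{Preliminaries}

Rings are commutative, except for endomorphism rings and the free associative algebras $A\langle\xi_1,\dots,\xi_e\rangle$, in which $A$ is central. We write $\HH_i(A,B,M)$ for Andr\'e-Quillen homology \cite{Andre}. The facts we need are listed here.

\begin{property}{DA}{Derived actions}
If $F$ is a bounded complex of free $A$-modules, then $\End_{\mathrm{D}(A)}(F)$ is the algebra of chain maps $F\to F$ modulo homotopy. So let $B=A\langle\xi_1,\dots,\xi_e\rangle/(\rho_1,\dots,\rho_r)$. Chain maps $X_1,\dots,X_e$ such that each $\rho_j(X_1,\dots,X_e)$ is null-homotopic define a derived action of $B$ on $F$, in which $\xi_i$ acts as $X_i$.
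\end{property}

\begin{property}{JZ}{Jacobi-Zariski exact sequence \cite[5.1]{Andre}}
Homomorphisms $A\to B\to C$ and a $C$-module $M$ give a long exact sequence
\[ \cdots\to\HH_i(A,B,M)\to\HH_i(A,C,M)\to\HH_i(B,C,M)\to\HH_{i-1}(A,B,M)\to\cdots \]
\end{property}

\begin{property}{RS}{Regular sequences \cite[6.25]{Andre}}
A proper ideal $I$ of a noetherian local ring $T$ with residue field $l$ is generated by a regular sequence if and only if $\HH_2(T,T/I,l)=0$. In that case $\HH_i(T,T/I,l)=0$ for all $i\ge2$.
\end{property}

\begin{property}{AL}{Acyclicity lemma \cite[I.1.8]{PS}}
Let $0\to F_d\to\cdots\to F_0\to0$ be a complex of finite free modules over a noetherian local ring of depth at least $d$. If $\HH_i(F)$ has finite length for all $i>0$, then $\HH_i(F)=0$ for all $i>0$.
\end{property}

\begin{property}{FC}{Freeness criterion for modules \cite{BIKmodules}}
Let $A\to B$ be a local homomorphism of noetherian local rings. A nonzero finitely generated $B$-module whose flat dimension over $A$ is at most $\edim A-\edim B$ is free over $B$.
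\end{property}

Let $f\colon A\to B$ be a local homomorphism of noetherian local rings and $l$ the residue field of $B$. Following \cite{Avramov}, $f$ is \emph{ci} if $\HH_i(A,B,l)=0$ for all $i\ge2$. Following \cite[Definition 4.1]{AM}, $f$ is \emph{rci} if there are local homomorphisms of noetherian local rings $A\to R\to\widehat B$ and $Q\to R$ with these properties: the composite $A\to\widehat B$ is induced by $f$, the map $A\to R$ is flat with regular closed fibre, the other two maps are surjective, and
\[ \HH_i(Q,R,l)=0=\HH_i(Q,\widehat B,l)\quad\text{for all } i\ge2. \]
Every \emph{ci} homomorphism is \emph{rci}, and so is every local homomorphism between complete intersection rings \cite[Propositions 4.6 and 4.3]{AM}.

\section{Complete intersection homomorphisms}\label{sectionCI}

Along a finite \emph{ci} homomorphism the conjecture reduces to \propref{FC}. We include the short argument because it tells us where to look for a counterexample.

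\begin{prop}\label{ciCase}
A finite \emph{ci} homomorphism $f\colon(A,\m,k)\to(B,\mathfrak n,l)$ of noetherian local rings is de Smit.
\end{prop}
\begin{proof}
Let $F$ satisfy (a) and (b). Choose a surjection $A[Y_1,\dots,Y_m]\to B$ and let $T$ be the localization of the source at the preimage of $\mathfrak n$. The map $A\to T$ is flat and its closed fibre is regular of dimension $m$, so $\edim T=\edim A+m$. Since $\HH_1(A,T,l)=0$, \propref{JZ} gives $\HH_2(T,B,l)=0$. By \propref{RS}, the ideal $I=\ker(T\to B)$ is generated by a regular sequence, whose length $c$ satisfies
\[ c\ge\edim T-\edim B\ge d+m. \]

Suppose that $\bigoplus_{i>0}\HH_i(F)\neq0$, and let $\mathfrak p\subset A$ be a minimal prime of its support. As the homology is a $B$-module, $\mathfrak p$ contains $\ker f$. By lying over, there is a prime $\mathfrak q\supseteq I$ of $T$ that contracts to $\mathfrak p$. The fibres of the flat map $A\to T$ have dimension at most $m$, so
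\[ d+m\le c\le\depth T_{\mathfrak q}\le\depth A_{\mathfrak p}+m. \]
Then \propref{AL} applies to $F_{\mathfrak p}$ and contradicts the choice of $\mathfrak p$. Hence $F$ is a free resolution of $\HH_0(F)$, and this module is free over $B$ by \propref{FC}.
\end{proof}

\section{Perturbations of derived actions}\label{sectionPert}

A derived action requires certain homotopies to exist, but it imposes no relations among them. The next lemma changes the differential of a complex, provided that the homotopies can be chosen suitably.

\begin{lem}\label{perturb}
Let $(A,\m)$ be a local ring, $B=A\langle\xi_1,\dots,\xi_e\rangle/(\rho_1,\dots,\rho_r)$, and $K=(K_1\xrightarrow{\partial}K_0)$ a complex of finite free $A$-modules. Let $X_i$ be chain maps $K\to K$ and $\sigma_j\colon K_0\to K_1$ linear maps such that $\rho_j(X)=\partial\sigma_j+\sigma_j\partial$. Assume that $u\in K_0$, $g\in K_1$ and $\lambda\in\Hom_A(K_1,A)$ satisfy:
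\begin{enumerate}
\item[(i)] $X_i(u)\in\m K_0$ and $\lambda(X_i(K_1))\subseteq\m$ for all $i$.
\item[(ii)] $\sigma_j(u)\in\m K_1$ and $\lambda(\sigma_j(K_0))\subseteq\m$ for all $j$.
\item[(iii)] $\partial(g)=0$ and $\lambda(g)=1$.
\end{enumerate}
Let $a\in A$ satisfy $a\m=0$, and define $\varepsilon\colon K_1\to K_0$ by $\varepsilon(v)=a\lambda(v)u$. Then
\[ F=\bigl(K_1\xrightarrow{\ \partial+\varepsilon\ }K_0\bigr) \]
has a derived action of $B$. The class $b\in\HH_0(K)$ of $au$ is annihilated by $\m$ and by all the $\xi_i$, and $\HH_0(F)\cong\HH_0(K)/Ab$ as $B$-modules.
\end{lem}
\begin{proof}
Since $a\m=0$, condition (i) gives $X_i\varepsilon=0=\varepsilon X_i$. So the $X_i$ are chain maps of $F$. In the same way, (ii) gives $\sigma_j\varepsilon=0=\varepsilon\sigma_j$, whence
\[ \rho_j(X)=(\partial+\varepsilon)\sigma_j+\sigma_j(\partial+\varepsilon). \]
By \propref{DA}, the $X_i$ define a derived action on $F$.

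Condition (iii) gives $(\partial+\varepsilon)(g)=au$. As $\im\varepsilon\subseteq Aau$, it follows that $\im(\partial+\varepsilon)=\im\partial+Aau$. Thus $\HH_0(F)=\HH_0(K)/Ab$, and on both sides $\xi_i$ acts through $X_i$. Finally, $au$ is annihilated by $\m$ and, by (i), by the $X_i$.
\end{proof}

For the rest of this section, fix the following data:
\begin{enumerate}
\item[(1)] a polynomial ring $P=k[x_1,\dots,x_e]$ over a field $k$, with $\deg x_i=1$;
\item[(2)] a graded polynomial ring $Q=k[z_0,\dots,z_e]$ with $\deg z_i\ge2$, whose homogeneous maximal ideal is denoted $\m_Q$;
\item[(3)] a finite homomorphism of graded $k$-algebras $\psi\colon Q\to P$;
\item[(4)] a nonzero homogeneous element $q\in\m_Q^2$ with $\psi(q)=0$. We set $R=Q/(q)$.
\end{enumerate}

\begin{rem}
Since $Q$ and $P$ are regular, \propref{JZ} and \propref{RS} give $\HH_i(Q,R,k)=0=\HH_i(Q,P,k)$ for all $i\ge2$. This is the situation considered in \cite{AM}. On the other hand, $\HH_2(R,P,k)\cong\HH_2(R,k,k)$ is one-dimensional, spanned by the class of $q$. So $q$ is the obstruction to $R\to P$ being \emph{ci}. It will supply the cycle $g$ of Lemma \ref{perturb}.
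\end{rem}

By the Auslander-Buchsbaum formula, $P$ has projective dimension $1$ over $Q$. Let $L=(L_1\xrightarrow{\partial}L_0)$ be its minimal graded free resolution; $\partial$ is one half of a matrix factorization of $q$ in the sense of \cite{Eisenbud}. Suppose that $P=P'\oplus P''$ as graded $R$-modules, with $P'$ free. Then we may take $L=L'\oplus L''$, where $L''$ is the minimal resolution of $P''$ and
\[ L'=\bigl(L'_0(-\deg q)\xrightarrow{\ q\ }L'_0\bigr). \]

\begin{defn}\label{defSeparated}
Assume $P'\ne0$, and let $\alpha$ and $\beta$ be the least and the greatest degree in a homogeneous basis of $P'$. The decomposition $P=P'\oplus P''$ is \emph{separated} if
\[ \alpha+\deg q-2<j<\beta \]
whenever $\Tor_0^Q(P'',k)_j\ne0$ or $\Tor_1^Q(P'',k)_{j+2}\ne0$.
\end{defn}

\begin{thm}\label{criterion}
Assume that $P$ has a separated decomposition. Let $J$ be an $\m_Q$-primary ideal with $q\in J\subseteq\m_Q^2$, and set $A=Q/J$ and $B=P/JP$. Then:
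\begin{enumerate}
\item[(i)] $A\to B$ is a finite local homomorphism of artinian local rings, and $\edim A-\edim B=1$.
\item[(ii)] There is a minimal complex $0\to F_1\to F_0\to0$ of nonzero finite free $A$-modules, with a derived action of $B$, such that $\HH_0(F)\cong B/(b)$ for some nonzero $b\in\soc B$.
\end{enumerate}
In particular, $A\to B$ is not de Smit.
\end{thm}
\begin{proof}
(i). Since $\psi$ is finite and graded, $JP$ is primary to $(x_1,\dots,x_e)$. It lies in the square of that ideal, so $\edim B=e$. Similarly, $\edim A=e+1$.

(ii). We have $P=Q\langle\xi_1,\dots,\xi_e\rangle/(\rho_1,\dots,\rho_r)$, where the $\rho_j$ are the commutators of the $\xi_i$ and the elements $z_i-W_i(\xi)$, with $W_i$ a homogeneous lift of $\psi(z_i)$. Each $\rho_j$ is homogeneous of degree at least $2$. The same generators and relations present $B=A\otimes_QP$ over $A$.

Lift multiplication by $x_i$ on $P$ to a $Q$-linear chain map $X_i\colon L\to L$, homogeneous of degree $1$. Then $\rho_j(X)$ lifts the zero map. Hence there is a map $\tau_j\colon L_0\to L_1$, homogeneous of degree $\deg\rho_j\ge2$, such that
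\[ \rho_j(X)=\partial\tau_j+\tau_j\partial. \]
Let $\pi_0$ and $\pi_1$ be the projections of $L_0$ and $L_1$ onto the summands $L_0'$ and $L_1'$, and put
\[ \sigma_j=\tau_j-\pi_1\tau_j\pi_0. \]
This map is homogeneous of the same degree as $\tau_j$, and
\begin{equation}\label{block}
\sigma_j(L_0')\subseteq L_1''.
\end{equation}
Let $K=A\otimes_QL$. The maps $\partial\pi_1$ and $\pi_0\partial$ are divisible by $q$, so they vanish on $K$. Therefore
\[ \rho_j(X)=\partial\sigma_j+\sigma_j\partial\quad\text{on }K. \]

Choose homogeneous bases of $L_0'$, $L_0''$, $L_1'$ and $L_1''$, and put $\gamma=\alpha+\deg q$. By Definition \ref{defSeparated}, the degrees of the basis elements lie in the following intervals:
\[ L_0'\colon[\alpha,\beta],\qquad L_0''\colon[\gamma-1,\beta-1],\qquad L_1'\colon[\gamma,\beta+\deg q],\qquad L_1''\colon[\gamma+1,\beta+1]. \]
Let $u$ be a basis element of $L_0'$ of degree $\beta$, let $g$ be a basis element of $L_1'$ of degree $\gamma$, and let $\lambda\colon L_1\to Q$ be the coordinate function of $g$. We check that their reductions modulo $J$ satisfy the three conditions of Lemma \ref{perturb}.
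\begin{enumerate}
\item[(1)] The element $X_i(u)$ has degree $\beta+1$, while $L_0$ is generated in degrees at most $\beta$. So $X_i(u)\in\m_QL_0$. If $v$ is a basis element of $L_1$, then $\lambda(X_i(v))$ is homogeneous of degree $\deg v+1-\gamma>0$, so it lies in $\m_Q$.
\item[(2)] By \eqref{block}, $\sigma_j(u)$ lies in $L_1''$. It has degree at least $\beta+2$, so it lies in $\m_QL_1''$. Again by \eqref{block}, $\lambda\sigma_j$ vanishes on $L_0'$. If $v$ is a basis element of $L_0''$, then $\lambda(\sigma_j(v))$ is homogeneous of degree at least $\deg v+2-\gamma>0$, so it lies in $\m_Q$.
\item[(3)] We have $\lambda(g)=1$ and $\partial(g)\in qL_0\subseteq JL_0$.
\end{enumerate}

Take $0\ne a\in\soc A$ and let $F$ be the complex given by Lemma \ref{perturb}. It is minimal, because $L$ is minimal and $a$ is not a unit. We have $\HH_0(K)=A\otimes_QP=B$ as $B$-modules, so $\HH_0(F)\cong B/(b)$, where $b\in\soc B$ is the class of $au$. The differential of $K$ takes values in $A\otimes_QL_0''$, while $au$ is a nonzero element of $A\otimes_QL_0'$. Hence $b\ne0$.

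Finally, $b$ is not a unit, since it is a multiple of $a$. So $B/(b)$ is nonzero and has smaller length than $B$, and it cannot be free.
\end{proof}

\section{Reasonably complete intersection homomorphisms}\label{sectionRCI}

It remains to find a separated decomposition. Throughout this section, $k$ is a field of characteristic $p>0$ and $n=2p-1$. We take
\[ P=k[x_1,\dots,x_n,y_1,\dots,y_n],\qquad S=k[s_1,\dots,s_n,t_1,\dots,t_n],\qquad Q=S[z], \]
with $\deg x_i=\deg y_i=1$, $\deg s_i=\deg t_i=p$ and $\deg z=2$. Put $w=\sum_ix_iy_i$ and define
\[ \psi(s_i)=x_i^p,\qquad\psi(t_i)=y_i^p,\qquad\psi(z)=w,\qquad q=z^p-\sum_is_it_i. \]
The $S$-module $P$ is finite and free, and $\psi(q)=0$ because $k$ has characteristic $p$. So these are data as in \S\ref{sectionPert}, with $e=2n$ and $\deg q=2p$. Let $\m_S$ be the homogeneous maximal ideal of $S$ and set
\[ \Lambda=R/\m_SR=k[z]/(z^p),\qquad C=P/\m_SP=k[x,y]/(x_i^p,y_i^p). \]
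Then $C$ is a graded $\Lambda$-module on which $z$ acts as $w$.

\begin{lem}\label{fibre}
There is a decomposition $C=C'\oplus C''$ of graded $\Lambda$-modules such that:
\begin{enumerate}
\item[(i)] $C'$ is free, and the least and the greatest degree in a homogeneous basis are $0$ and $4(p-1)^2$.
\item[(ii)] $C''_j=0$ unless $2p-2<j<4(p-1)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $C=C_1\otimes_k\cdots\otimes_kC_n$, where $C_i=k[x_i,y_i]/(x_i^p,y_i^p)$. Let $U_i\subseteq C_i$ be spanned by the monomials $x_i^ay_i^b$ with $a=b$, and $V_i$ by those with $a\ne b$. Then $C_i=U_i\oplus V_i$, and both summands are stable under multiplication by $x_iy_i$. Expanding the tensor product expresses $C$ as a direct sum of $2^n$ graded $\Lambda$-modules. Let $C''=V_1\otimes\cdots\otimes V_n$, and let $C'$ be the sum of the others.

Each $V_i$ lives in degrees from $1$ to $2p-3$. So $C''$ lives in degrees from $n=2p-1$ to $n(2p-3)=4(p-1)^2-1$, which proves (ii).

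Each summand of $C'$ has the form $U_i\otimes_kM$ for some $i$, with $w$ acting as $x_iy_i\otimes1+1\otimes\mu$ for an endomorphism $\mu$ of $M$. Consider the $\Lambda$-linear map from the free module $\Lambda\otimes_kM$ to $U_i\otimes_kM$ given by $z^j\otimes m\mapsto w^j(1\otimes m)$. For $0\le j<p$ we have
\[ w^j(1\otimes m)\in(x_iy_i)^j\otimes m+\sum_{h<j}(x_iy_i)^h\otimes M, \]
so the map is bijective. Hence $C'$ is free. It contains $U_1\otimes\cdots\otimes U_n$, so its extreme degrees are those of $C$, namely $0$ and $2n(p-1)$. The top degree of $\Lambda$ is $2(p-1)$. Therefore the extreme degrees in a basis of $C'$ are $0$ and $2(n-1)(p-1)=4(p-1)^2$.
\end{proof}

\begin{prop}\label{separated}
The $R$-module $P$ has a separated decomposition.
\end{prop}
\begin{proof}
Lift a homogeneous $\Lambda$-basis of $C'$ to $P$. This gives a homomorphism $\iota\colon P'\to P$ from a graded free $R$-module, whose reduction modulo $\m_S$ is the inclusion $C'\subseteq C$. The ring $R$ is $S$-free with basis $1,z,\dots,z^{p-1}$, so $\iota$ is a map of finite graded free $S$-modules that is injective modulo $\m_S$. It is therefore injective, its cokernel $P''$ is $S$-free, and $P''/\m_SP''\cong C''$.

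The $R$-module $\Hom_S(R,S)$ is free of rank one, generated by the coefficient of $z^{p-1}$. Hence
\[ \Ext^1_R(P'',R)\cong\Ext^1_R(P'',\Hom_S(R,S))\cong\Ext^1_S(P'',S)=0. \]
So $\iota$ has a retraction, and the degree zero component of a retraction is again one. Thus $P\cong P'\oplus P''$ as graded $R$-modules.

The variables $s_i,t_i$ form a regular sequence on $Q$ and on $P''$. Consequently $\Tor^Q_*(P'',k)\cong\Tor_*^{k[z]}(C'',k)$, that is,
\[ \Tor_0^Q(P'',k)_j\cong(C''/wC'')_j,\qquad\Tor_1^Q(P'',k)_{j+2}\cong(0:_{C''}w)_j. \]
By Lemma \ref{fibre} (i), we have $\alpha+\deg q-2=2p-2$ and $\beta=4(p-1)^2$. The inequalities in Definition \ref{defSeparated} now follow from Lemma \ref{fibre} (ii).
\end{proof}

\begin{thm}\label{main}
Let
\[ A=Q/(q,s_1^2,\dots,s_n^2,t_1^2,\dots,t_n^2),\qquad B=P/(x_1^{2p},\dots,x_n^{2p},y_1^{2p},\dots,y_n^{2p}), \]
and let $f\colon A\to B$ be induced by $\psi$. Then:
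\begin{enumerate}
\item[(i)] $A$ and $B$ are artinian complete intersections, of embedding dimensions $4p-1$ and $4p-2$.
\item[(ii)] There is a minimal complex $0\to F_1\to F_0\to0$ of nonzero finite free $A$-modules, with a derived action of $B$, such that $\HH_0(F)\cong B/\soc B$.
\end{enumerate}
In particular, the conjecture of Brochard, Iyengar and Khare is false.
\end{thm}
\begin{proof}
Let $J$ be the ideal that defines $A$. It is $\m_Q$-primary, it is contained in $\m_Q^2$, and $JP$ is the ideal that defines $B$. Both ideals are generated by as many elements as there are variables, which gives (i). By Proposition \ref{separated}, Theorem \ref{criterion} applies. The element $b$ it provides generates $\soc B$, because $B$ is Gorenstein.
\end{proof}

Tensor powers give complexes of any length, and make $\HH_0$ arbitrarily small compared with the ring that acts on it.

\begin{thm}\label{alld}
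For every $d\ge1$ there is a finite local homomorphism $A_d\to B_d$ of artinian complete intersections with residue field $k$ such that $\edim A_d-\edim B_d=d$. Moreover, there are minimal complexes $G$ and $G'$ of finite free $A_d$-modules, nonzero exactly in degrees $0,\dots,d$, with derived actions of $B_d$, such that:
\begin{enumerate}
\item[(i)] $\HH_0(G)$ is a cyclic $B_d$-module that is not free, and
\[ \frac{\operatorname{length}\HH_0(G)}{\operatorname{length}B_d}=\bigl(1-(2p)^{2-4p}\bigr)^d. \]
\item[(ii)] $\HH_0(G')$ is a faithful $B_d$-module that is not free.
\end{enumerate}
\end{thm}
\begin{proof}
Let $A$, $B$ and $F$ be as in Theorem \ref{main}. Let $A_d$, $B_d$ and $G$ be their $d$-th tensor powers over $k$. The rings are artinian complete intersections, and embedding dimensions add under these tensor products. A tensor product of chain maps is null-homotopic as soon as one factor is. So there are homomorphisms of $A_d$-algebras
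\[ B_d\to\End_{\mathrm{D}(A)}(F)^{\otimes d}\to\End_{\mathrm{D}(A_d)}(G). \]
We have $\HH_0(G)\cong(B/\soc B)^{\otimes d}$, and $B$ has length $(2p)^{4p-2}$. This gives (i).

For (ii), let $K=A\otimes_QL$ be the unperturbed complex, which has a derived action of $B$ with $\HH_0(K)=B$. Put $G'=G\oplus K^{\otimes d}$. Then $\HH_0(G')=\HH_0(G)\oplus B_d$ is faithful. It is not free, because $B_d$ is local and the summand $\HH_0(G)$ is not free.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}
\item[(i)] For $p=2$, the module $C'$ has rank $28$, and $C''$ is an $8$-dimensional vector space in degree $3$. So the differential in Theorem \ref{main} is a $36\times36$ matrix. It is obtained from that of $K$ by replacing one zero entry with a generator of $\soc A$.
\item[(ii)] Taking $J=\m_Q^2$ in Theorem \ref{criterion} gives a counterexample in which the maximal ideal of $A$ has square zero.
\item[(iii)] The closed fibre of $f$ is $k[x,y]/(x_i^p,y_i^p,\sum_ix_iy_i)$. With three pairs of variables, this is Koblitz's example of a ring whose maximal ideal admits no divided powers, although all its elements have $p$-th power zero; see \cite[\S3]{BO}.
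\item[(iv)] In all our examples the rings have prime characteristic, and equality holds in (b). We do not know whether the conjecture holds for $\mathbb Q$-algebras, or for algebras flat over $\mathbb Z_p$. Nor do we know whether (a) and $\HH_0(F)\ne0$ always imply $d\ge\edim A-\edim B$.
\end{enumerate}
\end{rem}

We finish by placing de Smit homomorphisms with respect to the classes of \cite{AM}.

\begin{prop}\label{summary}
For finite local homomorphisms of noetherian local rings,
\[ \textit{rci}\ \Longleftarrow\ \textit{ci}\ \Longrightarrow\ \textit{de Smit},\qquad\qquad \textit{rci}\ \nRightarrow\ \textit{de Smit}. \]
\end{prop}
\begin{proof}\hfill
\begin{enumerate}
\item[(1)] \emph{ci} $\Rightarrow$ \emph{rci} is part of \cite[Proposition 4.6]{AM}.
\item[(2)] \emph{ci} $\Rightarrow$ de Smit is Proposition \ref{ciCase}.
\item[(3)] \emph{rci} $\nRightarrow$ de Smit. The homomorphism of Theorem \ref{main} is finite and is not de Smit. Its source and target are complete intersections, so it is \emph{rci} by \cite[Proposition 4.3]{AM}.\qedhere
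\end{enumerate}
\end{proof}

\end{document}
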